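# A short proof of the independence of Shapiro's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fuchino, Shelah and Soukup proved that Shapiro's theorem on Cantor cubes in compact spaces of weight less than the continuum is independent of ZFC. It holds under Martin's axiom for Cohen forcing and fails under the stick principle with ¬CH. We give short proofs of both halves, with the same cardinal bounds. The counterexample is obtained by applying one explicit operation to a field of sets, and has a stronger property than the original. The positive half follows from a Baire category lemma. That lemma also gives Shapiro's full topological theorem without the theory of dyadic compacta.

## 1. Results and previous work

Compact spaces are Hausdorff, and $\tau$ is an infinite cardinal. We write $w$ for weight and $\chi$ for character, with isolated points having character $1$. The free Boolean algebra $\operatorname{Fr}\tau$ is identified with the algebra of clopen subsets of $2^\tau$. The algebra of finite and cofinite subsets of $\tau$ is denoted by $\operatorname{FC}(\tau)$. It has size $\tau$, so it is a quotient of $\operatorname{Fr}\tau$.

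For cardinals $\aleph_1\le\theta\le\kappa$, let $S(\kappa,\theta)$ be the following statement.

> There is a family of at most $\kappa$ countably infinite subsets of $\kappa$ such that every subset of $\kappa$ of size $\theta$ includes a member of the family.

The *stick principle* is $S(\aleph_1,\aleph_1)$.

Let $\mathfrak m_\tau$ be the least size of a family of dense subsets of $\operatorname{Fn}(\tau,2)$ such that no filter meets them all. The axiom MA(Cohen) says that $\mathfrak m_\tau\ge\mathfrak c$ for every $\tau$.

**Theorem A.** *If $S(\kappa,\theta)$ holds, there is a Boolean algebra of size $\kappa$ that contains $\operatorname{Fr}\kappa$ and has no homomorphism onto $\operatorname{FC}(\theta)$. In particular, it has none onto $\operatorname{Fr}\theta$.*

**Theorem B.** *A Boolean algebra of size less than $\mathfrak m_\tau$ contains a copy of $\operatorname{Fr}\tau$ if and only if it has a homomorphism onto $\operatorname{Fr}\tau$.*

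**Theorem C.** *If $X$ is compact and $\max(\tau,w(X))<\mathfrak m_\tau$, the following are equivalent:*

1. *$X$ maps continuously onto $[0,1]^\tau$;*
2. *$X$ contains a copy of $2^\tau$;*
3. *some nonempty closed $Y\subseteq X$ has $\chi(y,Y)\ge\tau$ for all $y\in Y$.*

By *Shapiro's statements* we mean the assertions of Theorems B and C, for all $\tau$, with $\mathfrak m_\tau$ replaced by $\mathfrak c$.

**Main theorem (Fuchino–Shelah–Soukup [4]).** *Both of Shapiro's statements hold under MA(Cohen), and both fail under the stick principle with ¬CH. If ZFC is consistent, each is independent of ZFC, and even of ZFC + ¬CH + MA(countable).*

Here MA(countable) is Martin's axiom for countable posets.

### Previous work

Shapiro [9] proved the topological statement under MA. Fuchino, Shelah and Soukup [4] observed that MA(Cohen) suffices and proved Theorem B (their Proposition 2.1). They also proved Theorem A for the quotient $\operatorname{Fr}\theta$, for the least $\kappa$ satisfying $S(\kappa,\aleph_1)$ and the least $\kappa$ satisfying $S(\kappa,\kappa)$ (their Propositions 4.1 and 4.3 and Theorem 4.4). I know of no later simplification of these proofs.

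Special cases of the positive direction appear in later work. Hart and Kunen [6, Lemma 5.2 and Proposition 5.3] treat $\tau=\omega$. Koszmider [7, Proposition 2.17] gives a Boolean form of (3)⇒(1) for $\tau=\omega_1$ in the Cohen model.

Consistent counterexamples also come from infinite compact spaces of weight less than $\mathfrak c$ without nontrivial convergent sequences; see Dow–Fremlin [3] and Brian–Dow [1]. That route cannot give the full main theorem, since by a result of Koppelberg (see [1]) no such space exists under MA(countable).

### What is new

* **The counterexample.** The proof in [4] is a recursion of length $\kappa$ on algebras with prescribed ordinal universes. It enumerates fragments of potential homomorphisms in advance. For each fragment it chooses a subset of an antichain that cannot be separated in the target algebra and adjoins a supremum, while also adjoining free elements. We need no bookkeeping, guessing of homomorphisms or abstract extensions. We apply one fixed operation on sets, and the same argument excludes the quotient $\operatorname{FC}(\theta)$. The operation comes from the classical proof that Stone spaces of σ-complete algebras have no nontrivial convergent sequences.

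* **The Boolean theorem.** We keep from [4] the use of Sikorski's theorem and a generic subcube. Their density calculation (Lemmas 2.2 and 2.3) is replaced by the fact that finitely many translates of a dense open set have dense intersection. This argument is in the spirit of Mycielski [8].

* **The topological theorem.** This is quoted without a full proof in [4], where (3)⇒(1) is said to require deep results on dyadic compacta. We prove it for all $\tau$, including singular $\tau$, using a Čech–Pospíšil tree [2] with closed graph. The comparison with Shapiro's proof relies on the account in [4].

Sections 2 and 3 replace the two proofs in [4]. Section 4 supplies the part that [4] takes from Shapiro.

## 2. The counterexample

**Proof of Theorem A.** For a sequence $s=(a_n)_{n<\omega}$ of sets, put
$$
E(s)=\bigcup_{n\text{ even}}\Bigl(a_n\setminus\bigcup_{k<n}a_k\Bigr).
$$

Assume first that $\operatorname{cf}\theta>\omega$. Let $B_0=\operatorname{Fr}\kappa\subseteq\mathcal P(2^\kappa)$. Given a subalgebra $B_i\subseteq\mathcal P(2^\kappa)$ of size $\kappa$, use $S(\kappa,\theta)$ to choose a set $\mathcal S_i$ of at most $\kappa$ injective $\omega$-sequences in $B_i$ such that every subset of $B_i$ of size $\theta$ includes the range of one of them. Let $B_{i+1}$ be generated by $B_i$ and $\{E(s):s\in\mathcal S_i\}$. Then $B=\bigcup_{i<\omega}B_i$ has size $\kappa$ and contains $\operatorname{Fr}\kappa$.

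Suppose that $h:B\to\operatorname{FC}(\theta)$ is a surjective homomorphism. Let $T\subseteq B$ consist of one preimage of each singleton. Some $T\cap B_i$ has size $\theta$, so it includes the range of some $s=(a_n)\in\mathcal S_i$. Write $h(a_n)=\{\xi_n\}$. The $\xi_n$ are distinct, so $h$ also maps $a_n\setminus\bigcup_{k<n}a_k$ to $\{\xi_n\}$. This difference is included in $E(s)$ for even $n$ and is disjoint from $E(s)$ for odd $n$. Hence
$$
\xi_n\in h(E(s))\iff n\text{ is even}.
$$
Thus $h(E(s))$ is neither finite nor cofinite, a contradiction.

If $\operatorname{cf}\theta=\omega$, continue the chain for $\omega_1$ steps, taking unions at limits. Again some $T\cap B_i$ has size $\theta$. Otherwise the nondecreasing $\omega_1$-sequence of cardinals $|T\cap B_i|$ would be bounded by some $\mu<\theta$, giving $|T|\le\mu\cdot\aleph_1<\theta$. The rest of the proof is unchanged. ∎

## 3. The Boolean theorem

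We use $\mathfrak m_\tau$ only through its usual topological form.

> **(Baire)** For $\alpha\le\tau$, fewer than $\mathfrak m_\tau$ dense open subsets of $2^\alpha$ have dense intersection.

To see this for $\alpha=\tau$, note that the conditions whose cylinders lie in a given dense open set are dense in $\operatorname{Fn}(\tau,2)$, and that the cylinders of a filter have a common point. So the intersection is nonempty. It is dense because every cylinder is homeomorphic to $2^\tau$. For $\alpha<\tau$, pull back along the projection.

**Lemma 1.** *If $\tau\le\lambda<\mathfrak m_\tau$, every intersection of at most $\lambda$ dense open subsets of $2^\tau$ contains a copy of $2^\tau$.*

**Proof.** Regard $2^\tau$ as the ring $(\mathbb Z/2)^\tau$. For $x,a\in2^\tau$, let
$$
Q(x,a)=\{x+az:z\in2^\tau\}.
$$
This is the subcube of points that agree with $x$ outside the support of $a$.

For a dense open set $U$, put $U^*=\{(x,a):Q(x,a)\subseteq U\}$. This set is open, because its complement is a projection of the compact set $\{(x,a,z):x+az\notin U\}$. It is also dense: the finitely supported $a$ are dense, and for each such $a$ the set $\{x:(x,a)\in U^*\}$ is an intersection of finitely many translates of $U$.

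Partition $\tau$ into $\tau$ infinite blocks. For each block, the pairs $(x,a)$ such that the support of $a$ meets the block form a dense open set. By (Baire) in $2^\tau\times2^\tau\cong2^\tau$, some pair $(x,a)$ belongs to all these sets and to $U^*$ for each of the given $U$. The support of $a$ has size $\tau$, so $Q(x,a)$ is the required copy. ∎

**Proof of Theorem B.** If $B$ maps onto $\operatorname{Fr}\tau$, lifting the free generators embeds $\operatorname{Fr}\tau$ in $B$.

Conversely, let $\operatorname{Fr}\tau\subseteq B$ and $|B|<\mathfrak m_\tau$. Sikorski's extension theorem says that a homomorphism from a subalgebra into a complete Boolean algebra extends to the whole algebra. So there is a homomorphism $h$ from $B$ into the regular open algebra of $2^\tau$ that fixes every clopen set.

For each $b\in B$, the sets $h(b)$ and $h(-b)$ are disjoint and open, and their union is dense. By Lemma 1, some copy $Q$ of $2^\tau$ lies in all these unions. The map
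$$
b\longmapsto h(b)\cap Q
$$
therefore takes values in the clopen algebra of $Q$ and preserves meets and complements. It is onto, since every clopen subset of the compact set $Q$ is the trace of a clopen subset of $2^\tau$. ∎

## 4. The topological theorem

The next lemma is the usual argument with irreducible maps; compare [6, Proposition 5.3].

**Lemma 2.** *Let $\tau\le\lambda<\mathfrak m_\tau$. Let $f:R\to2^\tau$ be a continuous surjection, where $R$ is compact and $w(R)\le\lambda$. Let $G$ be an intersection of at most $\lambda$ dense open subsets of $2^\tau$. Then $f$ has a continuous section over some copy $Q\subseteq G$ of $2^\tau$. In particular, $R$ contains a copy of $2^\tau$.*

**Proof.** By compactness and Zorn's lemma, we may shrink $R$ so that no proper closed subset is mapped onto $2^\tau$. Fix a base of $R$ of size at most $\lambda$.

If $U,V$ are basic sets with disjoint closures, the closed set $f[\overline U]\cap f[\overline V]$ is nowhere dense. For suppose it includes a nonempty open set $W$. Then $f^{-1}[W]$ meets $\overline U$, and hence meets $U$. So $R\setminus(U\cap f^{-1}[W])$ is a proper closed subset of $R$. It includes both $\overline V$ and $R\setminus f^{-1}[W]$, so it is mapped onto $2^\tau$, a contradiction.

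By Lemma 1, some copy $Q\subseteq G$ of $2^\tau$ misses all these nowhere dense sets. Distinct points of $R$ have basic neighbourhoods with disjoint closures, so $f$ is injective on the compact set $f^{-1}[Q]$. Its inverse there is the required section. ∎

**Proof of Theorem C.** Put $\lambda=\max(\tau,w(X))$.

**(1)⇒(2).** Apply Lemma 2 to the preimage of $\{0,1\}^\tau$.

**(2)⇒(1).** The cube $2^\tau\cong(2^\omega)^\tau$ maps continuously onto $[0,1]^\tau$. Extend each coordinate of this map to $X$ by Tietze's theorem.

**(2)⇒(3).** Every point of $2^\tau$ has character $\tau$.

**(3)⇒(2).** If $\tau=\omega$, then $Y$ has no isolated points. The usual binary tree of nonempty open sets, in which siblings have disjoint closures, gives a closed subset of $Y$ that maps continuously onto $2^\omega$. Lemma 2 applies.

Now let $\tau>\omega$. Embed $Y$ in $[0,1]^\lambda$, and let $\mathcal Z$ consist of the sets $\{y\in Y:y_\xi\le q\}$ and $\{y\in Y:y_\xi\ge q\}$, for $\xi<\lambda$ and rational $q$. These are at most $\lambda$ closed $G_\delta$ sets, and any two distinct points lie in disjoint members of $\mathcal Z$.

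For $\alpha\le\tau$ and $s\in2^\alpha$ we construct sets $Y_s\subseteq Y$, decreasing along branches, such that:

* **(a)** $Y_s$ is nonempty and is an intersection of at most $|\alpha|$ members of $\mathcal Z$;
* **(b)** $R_\alpha=\{(s,y):s\in2^\alpha,\ y\in Y_s\}$ is closed in $2^\alpha\times Y$.

Start with $Y_\emptyset=Y$ and take intersections along branches at limits. At a limit, nonemptiness follows from compactness, and $R_\alpha$ is the intersection of the preimages of the earlier $R_\beta$.

Suppose level $\alpha<\tau$ has been constructed. No $Y_s$ on this level is a singleton. Indeed, $Y_s$ is an intersection of at most $|\alpha|+\aleph_0<\tau$ open sets, and character equals pseudocharacter in compact spaces. Hence the sets
$$
F(A_0,A_1)=\{s\in2^\alpha:Y_s\text{ meets both }A_0\text{ and }A_1\},
$$
for disjoint $A_0,A_1\in\mathcal Z$, cover $2^\alpha$. They are closed by (b) and compactness. By (Baire), applied to the complements of their boundaries, their interiors have dense union.

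Take a maximal disjoint family $\mathcal W_\alpha$ of nonempty open sets $W$, each included in some $F(A_0^W,A_1^W)$. Its union $U_\alpha$ is dense and open. For $i<2$, define
$$
Y_{s^\frown i}=
\begin{cases}
Y_s\cap A_i^W&\text{if }s\in W\in\mathcal W_\alpha,\\
Y_s&\text{if }s\notin U_\alpha.
\end{cases}
$$
This preserves (a). It also preserves (b), since $R_{\alpha+1}$ is obtained from the preimage of $R_\alpha$ by deleting the open sets $W\times\{i\}\times(Y\setminus A_i^W)$.

Finally, apply Lemma 2 to the projection $R_\tau\to2^\tau$ and the set
$$
G=\{x\in2^\tau:x{\restriction}\alpha\in U_\alpha\text{ for all }\alpha<\tau\}.
$$
We obtain a copy $Q\subseteq G$ of $2^\tau$ and a continuous map $e:Q\to Y$ with $e(x)\in Y_x$. If $x,x'\in Q$ first differ at $\alpha$, their common restriction to $\alpha$ lies in some $W\in\mathcal W_\alpha$. Then $e(x)$ and $e(x')$ lie in the disjoint sets $A^W_{x(\alpha)}$ and $A^W_{x'(\alpha)}$. So $e$ is injective, and hence an embedding. ∎

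## 5. Proof of the main theorem

Under MA(Cohen), Theorems B and C give both of Shapiro's statements.

Under the stick principle with ¬CH, take the algebra $B$ of Theorem A with $\kappa=\theta=\aleph_1$. It refutes the Boolean statement. Its Stone space has weight $\aleph_1<\mathfrak c$ and maps onto $2^{\omega_1}$, hence onto $[0,1]^{\omega_1}$, but contains no copy of $2^{\omega_1}$. This refutes the topological statement.

As in [4], independence now follows from the known consistency of the hypotheses. Relative to ZFC, the theory MA + ¬CH is consistent [11], and so is the stick principle with ¬CH and MA(countable) [5]. ∎

For completeness, here is the short argument that the stick principle is consistent with ¬CH, using Shelah's collapse [10]. It suffices for independence from ZFC.

Start with a model $V$ of CH and $2^{\aleph_1}=\aleph_3$, and let $H$ be generic for $\operatorname{Fn}(\omega,\omega_1)$. This forcing makes $\omega_1^V$ countable and preserves all larger cardinals. So $\omega_2^V$ is the new $\omega_1$, and the old subsets of $\omega_1^V$ witness ¬CH.

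The family $([\omega_2]^{\aleph_0})^V$ has size $\aleph_1$ in $V[H]$. Every uncountable $y\subseteq\omega_2^V$ in $V[H]$, with name $\dot y$, is the union of the countably many ground-model sets $\{\xi:p\Vdash\xi\in\dot y\}$ for $p\in H$. One of these is infinite, so it includes a member of the family. Thus the stick principle holds in $V[H]$.
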